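# The $C^*$-index theorem for actions of arbitrary locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the analytical and topological indices of an invariant elliptic operator over a $C^*$-algebra coincide, for any second countable locally compact group acting on the manifold and on the algebra. The action need not be proper or preserve a metric. For operator-valued symbols that are only asymptotically invariant, the theorem remains true if the group has the Haagerup property or the dimension is at most two. It fails on the three-dimensional torus.

## 1. Introduction

Troitsky [Tr] extended the index theorem of Mishchenko and Fomenko [MF] to a compact Lie group $G$ acting on a closed manifold $X$ and also on the coefficient algebra $A$. For proper isometric actions of non-compact groups the index theorem is due to Kasparov [K2, K3]. Emerson and Meyer [EM] derived it from Poincaré duality for proper actions of groupoids, with coefficients. A non-proper action is usually handled by passing to a universal proper $G$-space or, following Connes [C1] and Hilsum and Skandalis [HS], to the bundle of metrics. A recent instance of the first method is [DGMR]. These methods determine a class only after multiplication by a $\gamma$-element, which can differ from 1, for example for groups with property (T).

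In this paper we remove the conditions on the action. For every smooth action of a second countable locally compact group and every invariant elliptic symbol $\sigma$ over $A$, we prove
$$\text{a-ind}\,\sigma=\text{t-ind}\,\sigma\quad\text{in } KK^G(C_0(X),A)$$
(Theorem 7.1). For closed $X$ this gives an equality of indices in $KK^G(\mathbb C,A)$, and for compact Lie groups it is the theorem of [Tr]. The topological index is the product with a class that is independent of $A$ and $\sigma$ and is determined by the Thom class of the diagonal. No $\gamma$-element remains because invariant symbols are rigid: wherever such a symbol depends on the covector, the group preserves a conformal structure (Theorem 2.2).

One would like the same statement for all operator-valued symbols that are invariant only modulo terms vanishing at infinity. It holds for groups with the Haagerup property and in dimension at most two (Theorem 7.2), but it is false in dimension three (Theorem 8.1). We do not know whether some other class computes the analytical index of all such symbols.

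We borrow several ideas. The use of the $\gamma$-element of $GL_n(\mathbb R)$ comes from [C1, HS], and the characterization of the index class by duality from [K1, EM]. We use the tangent groupoid [C2] and Atiyah's rotation trick [At]. Section 3 adapts the half-exactness arguments of Skandalis [S1]. Projections that vanish in the regular representation were used as obstructions in [S2]. A rigidity phenomenon similar to Theorem 2.2, for Szegő projections, is noted in [DGMR, Remark 1.1].

Throughout, $G$ is second countable and locally compact. It acts on an $n$-manifold $X$ by diffeomorphisms, with all derivatives jointly continuous, and it acts continuously on a unital $C^*$-algebra $A$. All algebras are separable. This costs nothing for $A$, since an invariant symbol is defined over a separable invariant subalgebra. We write $KK^G_Y$ for the $C_0(Y)$-linear theory $\mathcal RKK^G(Y;\cdot,\cdot)$ of [K1]. The Kasparov product is written $x\cdot y$, from left to right, with identity factors omitted. A product of cycles is denoted by $x\sharp y$; it is unique up to operator homotopy.

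## 2. An averaging theorem for symbols

**Definition 2.1.** Let $E$ be a graded $GGA$-bundle over $X$ in the sense of [Tr]: its fibres are finitely generated projective $A$-modules, and $g(ea)=g(e)g(a)$. Let it carry an inner product with $\langle ge,ge'\rangle=g\langle e,e'\rangle$. An *invariant elliptic symbol* is a continuous equivariant family of odd self-adjoint unitaries $\sigma(x,\xi)\in\operatorname{End}_AE_x$, indexed by the bundle $S^*X$ of rays in $T^*X$.

For compact $G$ such an inner product always exists [Tr]. Invertible symbols are reduced to unitary ones by polar decomposition. Put
$$d_x(\xi,\eta)=\|\sigma(x,\xi)-\sigma(x,\eta)\|,\qquad \omega(x)=\max d_x,\qquad U=\{\omega>0\}.$$
The functions $d$ and $\omega$ are continuous and invariant.

**Theorem 2.2.** *The open set $U$ carries a continuous invariant conformal structure.*

**Proof:** Let $Z\to U$ be the bundle of conformal classes of Euclidean metrics on the spaces $T_x^*X$. For $z\in Z_x$ let $\rho_z$ be the angular distance between rays. Define
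$$\Phi(x,z)=\sup_{\xi\ne\eta}\frac{(d_x(\xi,\eta)-\omega(x)/4)_+}{\rho_z(\xi,\eta)}.$$
The numerator vanishes near the diagonal, locally uniformly in $x$. Hence $\Phi$ is continuous, and it is invariant.

We claim that $\Phi$ is proper over compact subsets of $U$. Otherwise, in a local trivialization, there are $x_k\to x\in U$ and $z_k\to\infty$ with $\Phi(x_k,z_k)$ bounded. Represent $z_k$ by the norm $|L_k\xi|$ with $\|L_k\|=1$. We may assume $L_k\to L$, where $L$ is non-zero and singular. Take $0\ne\zeta\in\ker L$ and $\xi\notin\ker L$. For each $t$ we have $\rho_{z_k}(\xi,\xi+t\zeta)\to0$, so
$$d_x(\xi,\xi+t\zeta)\le\omega(x)/4 .$$
Letting $t\to+\infty$ gives $d_x(\xi,\zeta)\le\omega(x)/4$. Such $\xi$ are dense, so $\omega(x)\le\omega(x)/2$, a contradiction.

Consequently $w(x,z)=(1+\min_{z'}\Phi(x,z')-\Phi(x,z))_+$ is continuous and invariant. It is non-zero on each fibre and has compact support over compact sets. Let $q_z$ be the quadratic form of determinant one in the class $z$, with respect to a local volume element. Let $dz$ be the $GL_n(\mathbb R)$-invariant measure on the fibres of $Z$. The conformal class of $\int w(x,z)q_z\,dz$ does not depend on the volume element, and it is the required structure. □

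**Corollary 2.3.** *The symbol $\sigma$ is homotopic, through invariant elliptic symbols, to one that does not depend on $\xi$ over $\{\omega\le1/4\}$.*

**Proof:** For $x\in U$, let $\bar\sigma(x)$ be the mean of $\sigma(x,\cdot)$ for the round measure of the conformal structure. For $x\notin U$, let it be the constant value of $\sigma(x,\cdot)$. Since $\|\bar\sigma-\sigma\|\le\omega$, the section $\bar\sigma$ is continuous on $X$. It is also invariant. Choose a continuous $f$ with values in $[0,1]$, equal to 1 on $[0,1/4]$ and to 0 on $[1/2,\infty)$. The symbols $\sigma+sf(\omega)(\bar\sigma-\sigma)$, $0\le s\le1$, are within $1/2$ of $\sigma$ and hence invertible. Their polar parts give the homotopy. □

## 3. Lifting of Kasparov cycles

We shall lift cycles through extensions for which no equivariant completely positive section is available. Everything in this section may be taken $C_0(B)$-linear for a fixed $G$-space $B$.

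The *errors* of a $(C,D)$-cycle $(\mathcal E,F)$ are the compact operators $c(F^2-1)$, $c(F-F^*)$, $[F,c]$ and $c(gF-F)$, for $c\in C$ and $g\in G$.

**Remark 3.1.** Suppose that a closed invariant sub-bimodule $\mathcal E'$ is preserved by $F$ and $F^*$, and that all errors lie in $\mathcal K(\mathcal E')$. Then $(\mathcal E',F)$ is a cycle with the same class. A homotopy is given by the module of paths in $\mathcal E$ ending in $\mathcal E'$.

**Definition 3.2.** A *deformation* is a $G$-algebra $D$ over $[0,1]$ whose part $J$ over $(0,1]$ is an essential ideal, equivariantly identified with $C_0((0,1],D_1)$. Passage to $D_0=D/J$ is called *reduction*. A $(C,D_0)$-cycle is *liftable* if its bimodule is the reduction of an equivariant $(C,D)$-bimodule $\mathcal E$ with $\mathcal EJ=C_0((0,1],\mathcal E_1)$ as equivariant bimodules.

**Theorem 3.3.** *To each liftable cycle $z$ one can assign a class $\ell(z)\in KK^G(C,D)$ with the following properties.*

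1. *The reduction of $\ell(z)$ is $[z]$. If $z$ is the reduction of a cycle $\tilde z$, then $\ell(z)=[\tilde z]$.*
2. *The assignment commutes with morphisms of deformations, tensoring with algebras, change of base, restriction of the group, and passage to associated bundles. In particular it is invariant under liftable homotopies.*
3. *$\ell(x\sharp z)=[x]\cdot\ell(z)$ for every $(C',C)$-cycle $x$.*
4. *The class $\ell(z)$ is represented on $\mathcal E\otimes\mathcal H$, where $\mathcal H$ is a Hilbert space with trivial action.*

**Proof:** *Step 1.* Let $\mathfrak D(\mathcal E)$ consist of the adjointable operators $T$ such that $[T,c]$ and $c(gT-T)$ are compact, the latter norm continuously in $g$. Let $\mathfrak C(\mathcal E)$ be the ideal of those $T$ for which $cT$ and $Tc$ are compact. We show that reduction is surjective on both algebras.

Lift a given operator to an adjointable $T$. Each expression required to be compact has compact reduction. So it is the sum of a compact operator and an operator with zero reduction, and the compact part can be chosen continuously in $g$. Apply the technical theorem [K1, Theorem 1.4] to the ideal $\mathcal K(\mathcal EJ)$, the algebra $\mathcal K(\mathcal E)$, and the parts with zero reduction. It gives an even operator $M$ such that:

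- $(1-M)\mathcal K(\mathcal E)\subset\mathcal K(\mathcal EJ)$, so that $M$ reduces to 1;
- $M$ commutes with $C$, $T$ and $G$ modulo $\mathcal K(\mathcal EJ)$;
- $M$ multiplies the parts with zero reduction into $\mathcal K(\mathcal EJ)$, continuously in $g$.

Then $MT$ is the required lift.

*Step 2. Two cycles over $D$, of either parity, whose reductions are operator homotopic have the same class.* Taking their difference, we may consider one cycle whose reduction is operator homotopic to a degenerate cycle. This homotopy is a path of symmetries in $\mathfrak D(\mathcal E_0)/\mathfrak C(\mathcal E_0)$. It is therefore implemented by a path of even unitaries starting at 1. By Step 1 that path lifts to $\mathfrak D(\mathcal E)/\mathfrak C(\mathcal E)$.

After an operator homotopy and a correction in $\mathfrak C(\mathcal E)$, we may thus assume that the reduction is degenerate. All errors then lie in $\mathcal K(\mathcal EJ)$. By Remark 3.1 the class comes from $KK^G_*(C,J)$, which is zero because $J$ is equivariantly contractible.

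*Step 3.* Let $z=(\mathcal E_0,F_0)$ be liftable, with $F_0=F_0^*$ and grading $\varepsilon$. Put
$$T_\theta=\varepsilon\cos\theta+F_0\sin\theta\qquad(0\le\theta\le\pi),$$
and extend it by constants to $\theta\in\mathbb R$. This is an odd cycle $\Sigma z$ over $D_0\otimes C_0(\mathbb R)$. It represents the product of $[z]$ with the Bott class of the line. We construct a lift of $\Sigma z$.

Lift $F_0$ to an odd self-adjoint $F\in\mathfrak D(\mathcal E)$. The symmetries $\varepsilon\cos(\theta F)+\sin(\theta F)$ reduce to $T_\theta$ modulo $\mathfrak C(\mathcal E_0)$. Correct them by a path in $\mathfrak C(\mathcal E)$ to obtain a path $\tilde T_\theta$ that starts at $\varepsilon$ and reduces exactly to $T_\theta$. Since $T_\pi=-\varepsilon$, the errors of $\tilde T_\pi$ lie in
$$\mathcal K(\mathcal EJ)=C_0((0,1],\mathcal K(\mathcal E_1)).$$
Writing $\hbar$ for the deformation parameter, set
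$$\tilde T_\theta=\varepsilon\quad(\theta\le0),\qquad \tilde T_\theta(\hbar)=\tilde T_\pi(\min(\hbar,\pi/\theta))\quad(\theta\ge\pi).$$
This operator is adjointable: for bounded $\theta\geq\pi$ it agrees with $\tilde T_\pi$ near $\hbar=0$. Its errors are norm continuous and tend to zero as $\theta\to\infty$. So it is a cycle lifting $\Sigma z$.

Define $\ell(z)$ as its product with the Dirac class of the line. By Step 2, any other lift of $\Sigma z$ gives the same class.

Property 4 follows from the construction. Properties 1 and 2 hold because the operations in question take lifts of suspensions to lifts of suspensions. For property 3, note that $\Sigma(x\sharp z)$ satisfies the connection and positivity conditions for a product of $x$ with $\Sigma z$. Hence $x\sharp\tilde T$ lifts it up to operator homotopy, and Step 2 applies. □

## 4. The Thom classes

Let $V=\mathbb R^n$ and $H=GL_n(\mathbb R)$. We use the following results of Kasparov [K1, §5]. There is an idempotent $\gamma\in KK^H(\mathbb C,\mathbb C)$, represented on the $L^2$-forms on $H/O(n)$, whose restriction to $O(n)$ is 1. For all $H$-algebras, restriction is a bijection
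$$\gamma\cdot KK^H(B_1,B_2)\longrightarrow KK^{O(n)}(B_1,B_2).\tag{1}$$
Its inverse is induction followed by products with the dual Dirac and Dirac classes of $H/O(n)$.

Let
$$\beta\in\gamma\cdot KK^H(\mathbb C,C_0(V\oplus V^*)),\qquad\alpha\in\gamma\cdot KK^H(C_0(V\oplus V^*),\mathbb C)$$
correspond under (1) to the Bott class of $T^*V$ and to its inverse. Then $\beta\cdot\alpha=\gamma$. The formula for the inverse of (1) shows that $\beta$ is represented on a module $\mathcal H_1\otimes C_0(V\oplus V^*)$, where $\mathcal H_1$ is a unitary representation of $H$. Represent $\alpha$ on a Hilbert space $\mathcal H_2$, with a non-degenerate action of the algebra.

Let $W\to Y$ be a real $G$-vector bundle of rank $n$. Forming bundles associated with its frame bundle gives a functor $x\mapsto x_W$ from $KK^H$ to $KK^G_Y$, compatible with products [K1, LG]. We obtain classes $\beta_W$ and $\alpha_W$, and an idempotent $\gamma_W$. The latter acts on every $G$-algebra over $Y$ and commutes with $C_0(Y)$-linear classes. We write $\gamma_X$ for $\gamma_{TX}$.

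**Lemma 4.1.** *We have $\gamma_W=1$ if $G$ has the Haagerup property, or $W$ has an invariant conformal structure, or $n\le2$.*

**Proof:** If $W$ has an invariant metric, its structure group reduces to $O(n)$, and $\gamma_W=1$.

If $G$ has the Haagerup property, the identity of $\mathbb C$ factors in $KK^G$ through an algebra $\mathcal A$ over a proper $G$-space $Z$ [HK]. The pull-back of $W$ to $Y\times Z$ has an invariant metric. Thus $\gamma_W\otimes1_{\mathcal A}=1$, and so $\gamma_W=1$.

Applied over a point, this shows that $\gamma$ restricts to 1 on $\mathbb R_+\times O(n)$, and that $\gamma=1$ for $n\le2$. This gives the other two cases. □

**Construction 4.2.** Let $R_\theta$, $0\le\theta\le\pi/2$, rotate the last two summands of $V\oplus V^*\oplus V^*$. These maps are $H$-equivariant. Form the homotopy of $(C_0(V^*),C_0(V^*))$-cycles
$$\kappa^\theta=(\beta\otimes1)\,\sharp\,R_\theta\,\sharp\,(\alpha\otimes1),$$
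where $\beta$ and $\alpha$ involve the first two summands. For all $\theta$ the Hilbert module is $\mathcal H_1\otimes\mathcal H_2\otimes C_0(V^*)$, and the left action is non-degenerate.

We may take $\kappa^0=(\beta\sharp\alpha)\otimes1$, so every $\kappa^\theta$ represents $\gamma\otimes1$. For $\kappa:=\kappa^{\pi/2}$, the left algebra acts on the factor $\mathcal H_2$ alone.

## 5. Analytical index

Let $Y\to B$ be an equivariant surjective submersion, with vertical tangent bundle $W$ of rank $n$. Put $\mathcal T_Y=C_0(W^*)$. The $C^*$-algebra $D_Y$ of the fibrewise tangent groupoid [C2, II.5] is a deformation, with fibres $\mathcal T_Y$ and $\mathcal K(L^2(Y/B))$. We use half-densities, so no metric is needed. The algebra $C_0(Y)$ acts on $D_Y$ by multipliers, independently of $\hbar>0$.

Call a $(C,\mathcal T_Y\otimes A)$-cycle *basic* if its bimodule is $M\otimes_{C_0(Y)}\mathcal T_Y$ for an equivariant $(C,C_0(Y)\otimes A)$-bimodule $M$. Such a cycle $z$ is liftable, by means of $M\otimes_{C_0(Y)}D_Y$. Evaluating $\ell(z)$ at $\hbar=1$ and using Morita equivalence gives
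$$\operatorname{Op}(z)\in KK^G_B(C,C_0(B)\otimes A).$$

**Definition 5.1.** A *generalized symbol* on $X$ is a $C_0(X)$-linear basic $(C_0(X),\mathcal T_X\otimes A)$-cycle $\sigma$. Its *analytical index* is
$$\text{a-ind}\,\sigma=\operatorname{Op}(\sigma)\in KK^G(C_0(X),A).$$
For closed $X$, restriction along $\mathbb C\to C(X)$ gives an index in $KK^G(\mathbb C,A)$.

Thus a generalized symbol is a family of operators $\sigma(x,\xi)$ on Hilbert $A$-modules that do not depend on $\xi$. It is unitary and invariant up to compact errors that vanish as $\xi\to\infty$. An invariant elliptic symbol becomes a generalized symbol when it is cut off near the zero section.

**Lemma 5.2.** *Let $\sigma$ be an invariant elliptic symbol, and let $F_\sigma$ be a bounded pseudodifferential operator of order zero with this symbol. Then $\text{a-ind}\,\sigma=[L^2(X,E),F_\sigma]$.*

**Proof:** The closure $\Psi$ of the compactly supported operators of order zero on the tangent groupoid fits into an extension [MoP]
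$$0\to D_X\to\Psi\to C_0(S^*X\times[0,1])\to0,$$
which is natural under diffeomorphisms. The action of $G$ on $\Psi$ is continuous, because it is continuous on the ideal and on the quotient [Br].

Tensor the module of sections of $E$ with this extension over $C_0(X)$, and pass to compact operators. The symbol $\sigma$ is a multiplier of the quotient; lift it to a multiplier $F$. The errors of $F$ have zero symbol, so $F$ is a cycle over $D_X\otimes A$. Up to locally compact perturbations, it is the cut-off symbol at $\hbar=0$ and $F_\sigma$ at $\hbar=1$. Apply Theorem 3.3(1). □

In particular, for compact $G$ and closed $X$ we recover the analytical index of [Tr].

The cycle $\kappa_W$ is basic, with $C=\mathcal T_Y$. This is the purpose of Construction 4.2. Put
$$\tau_{Y/B}=\gamma_W\cdot\operatorname{Op}(\kappa_W)\in KK^G_B(\mathcal T_Y,C_0(B)),$$
and write $\tau_X$ when the base is a point. By Theorem 3.3(2), these classes commute with change of base.

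**Lemma 5.3.** *If $Y\to B$ is a vector bundle, then $\tau_{Y/B}=\alpha_Y$.*

**Proof:** By Theorem 3.3(2), it suffices to treat the $H$-manifold $V$. By (1), we may then restrict to $O(n)$. There $[\kappa_{TV}]=1$, and evaluation of $D_V$ at 0 is a $KK^{O(n)}$-equivalence, since it has an equivariant completely positive section and a contractible kernel. Thus $\tau_V=\mathrm{ev}_0^{-1}\cdot\mathrm{ev}_1$ is the usual analytical index [C2]. It takes the Bott class to 1 [AS, At], so it is the inverse of that class. □

**Proposition 5.4.** *For every generalized symbol,*
$$[\sigma]\cdot\tau_X=\gamma_X\cdot\text{a-ind}\,\sigma .$$

**Proof:** Let $M$ be the module of $\sigma$. The homotopy $\sigma\sharp\kappa^\theta_{TX}$ lives on
$$M\otimes_{C_0(X)}(\mathcal H_1\otimes\mathcal H_2)_{TX}\otimes_{C_0(X)}\mathcal T_X ,$$
and $C_0(X)$ acts by multiplication. It is therefore a basic homotopy, although $\kappa^\theta_{TX}$ itself need not be basic. Theorem 3.3(2),(3) gives
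$$[\sigma]\cdot\operatorname{Op}(\kappa_{TX})=\operatorname{Op}(\sigma\sharp\kappa_{TX})=\operatorname{Op}(\sigma\sharp\kappa^0_{TX}).$$
The last cycle is an exterior product over $X$ of $\sigma$ and $(\beta\sharp\alpha)_{TX}$. Exterior products commute up to operator homotopy, so the right side equals $\gamma_X\cdot\operatorname{Op}(\sigma)$. Multiply by the idempotent $\gamma_X$. □

## 6. The axiomatic approach

A non-compact group need not admit an equivariant embedding of $X$ in a representation, so we define the topological index using the diagonal. Consider its deformation to the normal cone,
$$\mathcal N=TX\times\{0\}\ \sqcup\ X\times X\times(0,1].$$
In local coordinates, $(x,y,t)\to(x_0,v,0)$ means that $t\to0$, $x\to x_0$ and $(y-x)/t\to v$. The two projections extend to equivariant maps $p_1,p_2:\mathcal N\to X$.

The algebra $C_0(p_2^*T^*X)$ is a deformation over $X$, by means of $p_1$. Its fibres are $C_0(TX\oplus T^*X)$ and $C_0(X)\otimes\mathcal T_X$. The cycle $\beta_{TX}$ is liftable, since its module is pulled back from $X$. So we may choose a $C_0(X)$-linear class $\tilde\Theta$ that reduces to $\beta_{TX}$. Its value at $t=1$,
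$$\Theta\in KK^G_X(C_0(X),C_0(X)\otimes\mathcal T_X),$$
is the *Thom class of the diagonal*. For $\delta\in KK^G(\mathcal T_X,\mathbb C)$ consider two axioms.

**Axiom A1.** $\gamma_X\cdot\delta=\delta$.

**Axiom A2.** $\Theta\cdot(1\otimes\delta)=\gamma_X$ in $KK_X^G(C_0(X),C_0(X))$.

**Theorem 6.1.** *For any choice of $\tilde\Theta$, exactly one class satisfies A1 and A2, namely $\tau_X$.*

**Proof:** *Existence.* Axiom A1 holds by definition. The map $(p_1,t):\mathcal N\to X\times[0,1]$ is a submersion. The vector fields $t\partial_y$ identify its vertical cotangent bundle with $p_2^*T^*X$. It restricts to $TX\to X$ at $t=0$ and to $X\times X\to X$ at $t=1$. The product of $\tilde\Theta$ with its class $\tau$ is therefore a homotopy. By Lemma 5.3 and change of base,
$$\Theta\cdot(1\otimes\tau_X)=\beta_{TX}\cdot\alpha_{TX}=\gamma_X .$$

*Uniqueness.* Put
$$\Theta'=\Theta\otimes_X1_{\mathcal T_X}\in KK^G(\mathcal T_X,\mathcal T_X\otimes\mathcal T_X).$$
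We claim that
$$\Theta'\cdot(\tau_X\otimes1)=\gamma_X\quad\text{in }KK^G(\mathcal T_X,\mathcal T_X).\tag{2}$$
The class $\tilde\Theta\otimes_X1_{\mathcal T_X}$ takes values in $C_0(p_2^*T^*X\oplus p_1^*T^*X)$. Denote the two covector variables by $\xi$ and $\eta$, in this order.

Now use the other submersion, $(p_2,t)$. The fields $t\partial_x$ identify its vertical cotangent bundle with $p_1^*T^*X$, and at $t=0$ they become $-\partial_v$. Tensor its class $\tau$ over $X$ with $1_{\mathcal T_X}$, and multiply $\tilde\Theta\otimes_X1_{\mathcal T_X}$ by the result. We obtain a homotopy whose value at $t=1$ is the left side of (2).

By Lemma 5.3, its value at $t=0$ is associated with the $H$-equivariant product of $\beta$ in the variables $(v,\xi)$ and $\alpha$ in the variables $(v,-\eta)$. The map $(\xi,\eta)\mapsto(-\eta,\xi)$ is a rotation, so this product is $(\beta\cdot\alpha)\otimes1=\gamma\otimes1$. This proves (2).

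If $\delta$ satisfies A2, then also $\Theta'\cdot(1\otimes\delta)=\gamma_X$. Computing $\Theta'\cdot(\tau_X\otimes\delta)$ in the two possible orders gives $\gamma_X\cdot\tau_X=\gamma_X\cdot\delta$. By A1, $\delta=\tau_X$. □

**Definition 6.2.** Let $\delta_X$ be the solution of A1 and A2. The *topological index* of a generalized symbol is
$$\text{t-ind}\,\sigma=[\sigma]\cdot\delta_X\in KK^G(C_0(X),A).$$

**Proposition 6.3.** *For a compact Lie group and a closed manifold, the resulting index in $KK^G(\mathbb C,A)=K^G(A)$ is the topological index of* [Tr].

**Proof:** Here $\gamma_X=1$, and the lift $\tilde\Theta$ is unique. So $\Theta$ is the Thom class of $TX\oplus T^*X$, followed by the inclusion of an invariant tubular neighbourhood of the diagonal.

Let $i$ be an equivariant embedding of $X$ in an orthogonal representation $V'$, with Gysin class $i_!\in KK^G(\mathcal T_X,C_0(T^*V'))$. By transitivity of the Thom homomorphism, $\Theta\cdot i_!$ is the fibrewise Thom class of the section $x\mapsto(i(x),0)$ of $X\times T^*V'$. This section is linearly homotopic to zero, so $\Theta\cdot i_!$ is the Bott class $\varphi$ of $T^*V'$. Hence $i_!\cdot\varphi^{-1}$ satisfies both axioms and equals $\delta_X$. □

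## 7. Proof of the index theorem

Proposition 5.4 and Theorem 6.1 give, for all generalized symbols,
$$\text{t-ind}\,\sigma=\gamma_X\cdot\text{a-ind}\,\sigma.\tag{3}$$

**Theorem 7.1.** *Let a second countable locally compact group $G$ act smoothly on a manifold $X$ and continuously on a unital $C^*$-algebra $A$. For every invariant elliptic symbol $\sigma$,*
$$[L^2(X,E),F_\sigma]=\text{a-ind}\,\sigma=\text{t-ind}\,\sigma\quad\text{in }KK^G(C_0(X),A).$$

**Proof:** The first equality is Lemma 5.2. By (3), it remains to show that $\gamma_X$ fixes this class.

Keep the function $\omega$ of the original symbol. By Corollary 2.3 we may assume that $\sigma$ is a bundle map over $\{\omega\le1/4\}$. Choose continuous functions $\chi$ and $\phi$ of $\omega$, with values in $[0,1]$, such that
$$\chi=0\ \text{ for }\omega\le\tfrac16,\quad \chi=1\ \text{ for }\omega\ge\tfrac14,\qquad \phi=0\ \text{ for }\omega\le\tfrac18,\quad\phi=1\ \text{ for }\omega\ge\tfrac16 .$$
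The operator
$$F=\chi^{1/2}F_\sigma\chi^{1/2}+(1-\chi)\sigma$$
has symbol $\sigma$, and
$$(1-\phi)F=F(1-\phi)=(1-\phi)\sigma .$$
Thus $F$ commutes with $\phi$, and $1-\phi$ annihilates all errors on both sides. By Remark 3.1 we may restrict $F$ to the closure of $\phi L^2(X,E)$.

On this submodule $C_0(X)$ acts through the restriction $r:C_0(X)\to C_0(Y)$, where $Y=\{\omega\ge1/8\}$. So $\text{a-ind}\,\sigma=r\cdot y$ for some $y\in KK^G(C_0(Y),A)$. Since $Y\subset U$, Theorem 2.2 and Lemma 4.1 give $\gamma_{TX|_Y}=1$. Therefore
$$\gamma_X\cdot r\cdot y=r\cdot\gamma_{TX|_Y}\cdot y=r\cdot y.\qquad\square$$

**Theorem 7.2.** *The equality $\text{a-ind}\,\sigma=\text{t-ind}\,\sigma$ holds for all generalized symbols if $G$ has the Haagerup property, or $G$ preserves a conformal structure on $X$, or $\dim X\le2$.*

**Proof:** Combine (3) with Lemma 4.1. □

## 8. A counterexample in dimension three

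Let $L$ be the universal (double) cover of $SL_3(\mathbb R)$, and let $\Gamma\subset L$ be the preimage of $SL_3(\mathbb Z)$. The group $\Gamma$ acts on $X=\mathbb R^3/\mathbb Z^3$, and $T^*X=X\times V^*$.

**Theorem 8.1.** *There are a unital $\Gamma$-algebra $A$ and a generalized symbol on $X$ whose analytical and topological indices differ in $KK^\Gamma(\mathbb C,A)$.*

We use Torasso's irreducible unitary representation $\pi$ of $L$ [To]. Its restriction to $SU(2)$ has spins $1/2,5/2,9/2,\dots$.

**Lemma 8.2.** *There is a projection $p\in C^*(L)$ with $\pi(p)\ne0$ that vanishes in every representation induced from a maximal parabolic subgroup. In particular it vanishes in the regular representation.*

**Proof:** Let $\Omega$ be the Casimir operator of the trace form, shifted so that it acts by $\langle\Lambda,\Lambda\rangle$ at infinitesimal character $\Lambda$. Let $W$ be a subspace of spin $1/2$ in an irreducible unitary representation.

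The space $\mathfrak p$ of traceless symmetric matrices has spin 2. Hence the invariant form $\langle Yv,Y'v'\rangle$ on $\mathfrak p_{\mathbb C}\otimes W$ is given by scalars $a$ and $b$ on the summands of spin $3/2$ and $5/2$. Its antisymmetrization in $Y,Y'$ is $\langle[Y,Y']v,v'\rangle$, and its trace is determined by $\Omega$. These two facts give
$$b-a=\tfrac58,\qquad4a+6b=\tfrac{19}4-2\Omega .$$
If $a=0$, as it is for $\pi$, then $\Omega=1/2$. If $a\ne0$, the representation contains spin $3/2$, which is also the spin of the spinor module of $\mathfrak p$. Their tensor product contains the trivial type, so Parthasarathy's Dirac inequality [Pa] gives $\Omega\le\langle\rho_{SU(2)},\rho_{SU(2)}\rangle=1/8$.

Let $e$ be the idempotent of spin $1/2$. On its range, $\Omega$ differs by a constant from the Laplacian of $L$. So $f(\Omega)e\in C^*(L)$ for $f\in C_0(\mathbb R)$. Taking $f(1/2)=1$ and $f=0$ on $(-\infty,1/8]$ gives a projection $p$ with $\pi(p)\neq0$.

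Let $P=MN$ be a maximal parabolic subgroup and $\varrho$ an irreducible unitary representation of $M$. Twist $\varrho$ by the unitary characters $\chi_t$, $t\in\mathbb R$, of the split centre. The projections $\operatorname{Ind}_P^L(\varrho\otimes\chi_t)(p)$ depend norm continuously on $t$. They vanish for large $t$, since $\Omega\to-\infty$. Hence they all vanish.

Since $L$ has no discrete series, Harish-Chandra's Plancherel theorem now shows that $p$ vanishes in the regular representation. Finally, by Mackey theory, an irreducible representation of $P$ that is non-trivial on $N$ is induced from a solvable subgroup. Inducing it to $L$ therefore gives a tempered representation. □

**Lemma 8.3.** *There is a projection $q$ in a matrix algebra over $C^*(\Gamma)$ such that $\operatorname{rank}\varrho(q)=\operatorname{rank}(\operatorname{Ind}_\Gamma^L\varrho)(p)$ for every unitary representation $\varrho$ of $\Gamma$.*

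**Proof:** Let $\mathcal I$ be the Hilbert $C^*(\Gamma)$-module that implements induction, so that $\mathcal K(\mathcal I)=C_0(L/\Gamma)\rtimes L$. It suffices to show that $p$ is compact on $\mathcal I$. For this we show that $p$ has small norm on functions supported far out in $L/\Gamma$, uniformly in $\varrho$.

Choose $f\in C_c(L)$ with $\|f-p\|<\epsilon$. View $L/\Gamma$ as the space of unimodular lattices, with successive minima $\lambda_1\le\lambda_2\le\lambda_3$. By Mahler's criterion, the sets $\{\lambda_2\ge R\lambda_1\}$ and $\{\lambda_3\ge R\lambda_2\}$ cover the complement of a compact set.

For large $R$, the line of the shortest vector of a lattice in the first set is carried to the corresponding line by every element of $\operatorname{supp}f$. Marking this line lifts the set and its translates to $L/\Gamma_1$, compatibly with these translations. Here $\Gamma_1$ is the stabilizer of a rational line. So the norm of $f$ on functions supported in the first set is at most its norm in $\operatorname{Ind}_{\Gamma_1}^L\varrho$. This is less than $\epsilon$ by Lemma 8.2. The second set is treated in the same way, using the plane of two shortest independent vectors. □

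**Construction 8.4.** Consider the pseudodifferential extension of the Lie group $L$ [MoP],
$$0\to C^*(L)\to\Psi(L)\to C(S\mathfrak l^*)\to0,$$
and put $A=\pi(\Psi(L))$, with $L$ acting by conjugation. Then $A$ contains $\mathcal K=\mathcal K(\mathcal H_\pi)$, and $A/\mathcal K=C(Y)$ for a closed invariant set $Y\subset S\mathfrak l^*$.

A central element of order $d>0$ in the enveloping algebra acts in $\pi$ by a scalar. Its product with an operator of order $-d$ therefore acts compactly. Hence the invariant polynomials without constant term vanish on $Y$, and $Y$ consists of nilpotent rays. A non-zero nilpotent $3\times3$ matrix determines a full flag. This gives an equivariant Borel map from $Y$ to the flag manifold, so the action of $L$ on $Y$ is amenable [Re].

We define a homomorphism $\mu:KK^\Gamma(\mathbb C,A)\to\mathbb Z$. For a cycle $(\mathcal E,F)$, let $\mu$ be the index of $qFq$ on the range of $q$ in copies of the $\Gamma$-Hilbert space $\mathcal E\otimes_A\mathcal H_\pi$.

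This operator is Fredholm. Indeed, its errors are matrices in $q(\mathcal K(\mathcal E)\rtimes\Gamma)q$. By amenability of $Y$, the crossed product $\mathcal K(\mathcal E/\mathcal E\mathcal K)\rtimes\Gamma$ equals the reduced one, in which $q$ acts as zero. So the errors are matrices over $\mathcal K(\mathcal E\mathcal K)\rtimes\Gamma$, which acts by compact operators. The same argument over $[0,1]$ proves homotopy invariance.

The class $\gamma$ lives on a subrepresentation of a multiple of the regular representation of $\Gamma$. Also, $\operatorname{Ind}_\Gamma^L(\pi|_\Gamma)=\pi\otimes L^2(L/\Gamma)$ contains $\pi$. Thus
$$\mu(\gamma\cdot y)=0\ \text{ for all }y,\qquad\mu([1_A])=\operatorname{rank}\pi(q)>0.\tag{4}$$

Let $S=L/P^+$ be the sphere of rays in $V^*$, where $P^+$ is the stabilizer of a ray.

**Lemma 8.5.** *The Hilbert module $C(S)\otimes L^2(L)^2\otimes A$ contains unit vectors $w_k$ such that $\|gw_k-w_k\|\to0$ uniformly on compact subsets of $L$.*

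**Proof:** We first find unit vectors in $L^2(L)^2\otimes A$ that are almost invariant under a given compact subset of $P^+$.

Amenability gives an almost invariant unit vector in $L^2(L)\otimes C(Y)$. Lift it to $w'\in L^2(L)\otimes A$. If $u$ is far enough along an asymptotically invariant approximate unit of $\mathcal K$, then $w'(1-u)^{1/2}$ is almost invariant, and its inner square is close to $1-u$.

By the Howe–Moore theorem, $\pi$ has no vectors fixed by the unipotent radical of $P^+$. By Mackey theory, $\pi|_{P^+}$ is then induced from a solvable subgroup, and so it is tempered. Voiculescu's theorem gives isometries $v:\mathcal H_\pi\to L^2(L)\otimes\mathcal H_\pi$ that intertwine $C^*(P^+)$ with arbitrarily small error. For such $v$, the vector $vu^{1/2}\in L^2(L)\otimes\mathcal K$ is almost $P^+$-invariant and has inner square $u$. Let $w$ be the normalization of $w'(1-u)^{1/2}\oplus vu^{1/2}$.

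Now fix a non-negative $c\in C_c(L)$ with $\int_{P^+}c(gs)\,ds=1$ for all $g$. Put
$$\tilde w(gP^+)=\int_{P^+}c(gs)\,gs\cdot w\,ds .$$
For $h$ in a given compact set, both $h\tilde w(gP^+)$ and $\tilde w(hgP^+)$ are averages of translates of $w$. The translating elements differ on the right by elements of a fixed compact subset of $P^+$. So $\tilde w$ is almost $L$-invariant and almost of unit length. Normalize it. □

**Lemma 8.6.** *There is an $L$-equivariant $(\mathbb C,C_0(V^*)\otimes A)$-cycle $x$, on a module $\mathcal H\otimes C_0(V^*)\otimes A$, whose value at the origin represents $(1-\gamma)\cdot[1_A]$.*

**Proof:** Contracting the unipotent radical deforms the homomorphism $P^+\to GL_3(\mathbb R)$ to one that factors through the Levi subgroup. That subgroup has the Haagerup property, so $\gamma|_{P^+}=1$ by Lemma 4.1.

Let $(\mathcal H_0,F_0)$ represent $1-\gamma$. Inducing a null-homotopy from $P^+$ gives a cycle $(\mathcal E,F)$ over $C_0(S\times[0,\infty))$. It equals $C(S)\otimes(\mathcal H_0,F_0)$ at $t=0$ and is zero for $t\ge1$. Extend the module $\mathcal E$ to $S\times\mathbb R$ by $\mathcal H_0$ for $t\le0$. Let $\mathcal H_L$ be a sum of infinitely many even and odd copies of $L^2(L)$, and put $\mathcal U=C_0(S\times\mathbb R)\otimes\mathcal H_L$.

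We construct an even unitary
$$\Upsilon:(\mathcal E\oplus\mathcal U)\otimes A\to\mathcal U\otimes A$$
such that $g\Upsilon-\Upsilon$ is compact and norm continuous in $g$. An asymptotically invariant approximate unit gives positive even operators $e_k\in\mathcal K(\mathcal E^\infty)$ with $\sum e_k^2=1$, such that $\sum\|ge_k-e_k\|$ converges locally uniformly. After passing to a subsequence of the $w_k$, so does $\sum\|gw_k-w_k\|$. Thus
$$I=\bigoplus_ke_k\otimes w_k:\ \mathcal E^\infty\otimes A\to(\mathcal E^\infty\otimes L^2(L)^2\otimes A)^\infty$$
is an isometry that is equivariant modulo compact operators. By equivariant stabilization [MiP], its target is an invariant direct summand of $\mathcal U\otimes A$. With the shift $s:\mathcal E\oplus\mathcal E^\infty\to\mathcal E^\infty$, put
$$\Upsilon(\xi\oplus\eta)=Is(\xi\oplus I^*\eta)+(1-II^*)\eta .$$

Add a degenerate cycle on $\mathcal U$ to $(\mathcal E,F)$ and tensor with $A$. For $t\ge0$, transport the operator by $\Upsilon_{-t}^*\Upsilon_t$. We obtain a cycle with constant fibre $(\mathcal H_0\oplus\mathcal H_L)\otimes A$. At $t=0$ the transport is the identity, so the operator there is constant along $S$. It is therefore a cycle over the open cone on $S$, and its value at the vertex represents $(1-\gamma)\cdot[1_A]$.

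Finally, let $L$ act on $V^*\times[0,1]$ by
$$g(\xi,\hbar)=\big((|g\xi|/|\xi|)^{\hbar-1}g\xi,\ \hbar\big).$$
At $\hbar=0$ this is the cone. For $\hbar>0$, the map $\xi\mapsto|\xi|^{\hbar-1}\xi$ identifies the linear action with this one. So we have a deformation, and our cycle is liftable. Theorem 3.3(1),(4) gives $x$. Its value at the origin has the stated class, since $\{0\}\times[0,1]$ provides a homotopy. □

**Proof of Theorem 8.1:** Let $\sigma$ be the pull-back of $x$ to $T^*X=X\times V^*$. It is a generalized symbol. Fourier multipliers define an equivariant homomorphism
$$C_0(V^*\times[0,1])\to D_X,\qquad f\mapsto f(-i\hbar\partial,\hbar).$$
Pushing the constant family $x$ forward along it gives a lift of $\sigma$, regarded as a cycle with left algebra $\mathbb C$. By Theorem 3.3(1),(3), the analytical index in $KK^\Gamma(\mathbb C,A)$ is represented by
$$\bigoplus_{k\in2\pi\mathbb Z^3}x|_k .$$
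The representations of $\Gamma$ on the terms with $k\ne0$ are induced from stabilizers of non-zero covectors. By Lemmas 8.2 and 8.3, $q$ vanishes on them. Hence, by (4),
$$\mu(\text{a-ind}\,\sigma)=\mu\big((1-\gamma)\cdot[1_A]\big)>0 .$$
On the other hand $\gamma_X=\gamma\otimes1_{C(X)}$, so (3) and (4) give $\mu(\text{t-ind}\,\sigma)=0$. □

## 9. Families

Taking $A=C(B)$ in Theorem 7.1 gives the index theorem for product families over any compact $G$-space $B$. The proofs also cover families that are not products.

**Theorem 9.1.** *Let $X\to B$ be an equivariant surjective submersion. Theorems 7.1 and 7.2 hold for fibrewise symbols, with both indices in $KK^G_B(C_0(X),C_0(B)\otimes A)$. In Theorem 7.2 the dimension and the conformal structure refer to the fibres.*

**Proof:** Section 2 uses only the vector bundle $T^*X$, and it applies to the vertical cotangent bundle. Theorem 3.3 and the constructions of $\operatorname{Op}$ and $\tau$ were given over a base. In Section 6, replace $X\times X$ by $X\times_BX$. All cycles and homotopies in Sections 5–7 are then $C_0(B)$-linear, and the arguments are unchanged. □
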